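\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\medskip\noindent {\it Proof: }}
\def\cqfd{\hfill $\Box$ \bigskip}
\def\F{{\cal F}}
\def\Mat{{\rm Mat}}
\def\g{{\mathfrak g}}
\def\sgn{{\rm sgn}}

\title{The diagonal of a quantum matrix\\ outgrows the Euler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The products of $n$ distinct diagonal entries of a quantum matrix, taken in all
orders, span a space whose dimension is the Euler number $E_{n+1}$ for $n\le 5$
only, and is exponentially larger for large $n$. This disproves the formula
stated by Popov for the pre-plactic algebra.
\end{abstract}

\section{Introduction}\label{INT}

Fix a field $K$ of characteristic zero, and consider the $K(q)$-algebra
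$\F_q[\Mat_n]$ generated by the entries $t_{ij}$ of a quantum matrix \cite{RTF}.
Entries lying in different rows and different columns obey the rules
\begin{equation}\label{QM}
t_{il}\,t_{jk}=t_{jk}\,t_{il}\,,\qquad
t_{ik}\,t_{jl}-t_{jl}\,t_{ik}=(q^{-1}-q)\,t_{il}\,t_{jk}
\qquad (i<j,\ k<l).
\end{equation}
To a word $w=w_1\cdots w_m$ we attach the diagonal monomial
$t_w=t_{w_1w_1}\cdots t_{w_mw_m}$. Leclerc and Thibon \cite{LT} proved that the
expansions of $t_w$ and $t_{w'}$ on quantum bitableaux agree at $q=0$ exactly
when $w$ and $w'$ have the same Schensted tableau. In this limit, therefore, the
$n!$ monomials $t_w$, $w\in S_n$, fall into classes labelled by standard Young
tableaux.

We ask what becomes of this count for generic $q$. Let $d_n$ be the dimension
over $K(q)$ of the span of the $t_w$, $w\in S_n$. For $n=3$, the commutator of
$t_{11}$ and $t_{33}$ is a multiple of $t_{13}t_{31}$, which commutes with
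$t_{22}$. Hence
$$
t_{213}-t_{231}=t_{132}-t_{312}\,.
$$
The two Knuth relations have merged into one, and $d_3=5$, while there are four
standard tableaux.

This leads to the {\it pre-plactic algebra} $P$. It is the $K$-algebra with
generators $u_a$, indexed by a totally ordered alphabet, and relations
\begin{equation}\label{REL}
\rho(a,b,c):=[u_b,[u_a,u_c]]=0\qquad (a<b<c).
\end{equation}
Let $p_n$ be the dimension of the span in $P$ of the products
$u_{w_1}\cdots u_{w_n}$, $w\in S_n$. We have just seen that $d_n\le p_n$. Both
sequences begin with $1,2,5,16,61$, and one recognizes the Euler numbers, defined
by
$$
\sum_{n\ge0}E_n\,\frac{z^n}{n!}=\sec z+\tan z\,.
$$
The coincidence stops there.

\begin{theorem}\label{TH1}
{\rm (a)} For $n\le 7$ one has $d_n=p_n$, with the following values.
$$
\begin{array}{c|ccccccc}
n       &1&2&3&4 &5 &6  &7\\ \hline
d_n=p_n &1&2&5&16&61&273&1400\\
E_{n+1} &1&2&5&16&61&272&1385
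\end{array}
$$
{\rm (b)} For every $n\ge 6$ one has $E_{n+1}<d_n\le p_n$.

\noindent
{\rm (c)} There is a constant $\gamma>1$ such that $d_n\ge\gamma^nE_{n+1}$ for
all large $n$.
\end{theorem}

The theorem can be read in the Hecke algebra $H_n$ of $S_n$ over $K(q)$,
normalized by $T_s^2=1+(q-q^{-1})T_s$. For $v,w\in S_n$, send
$t_{v_1w_1}\cdots t_{v_nw_n}$ to $T_vT_{w^{-1}}$. This assignment respects
(\ref{QM}). It maps a space of dimension $n!$ onto $H_n$, so it is bijective.

\begin{corollary}
The elements $T_wT_{w^{-1}}$, $w\in S_n$, span a subspace of $H_n$ of dimension
$d_n$. In particular, this dimension is $E_{n+1}$ if and only if $n\le 5$.
\end{corollary}

The subalgebra generated by the $t_{ii}$ was studied by Krob and Thibon
\cite{KT}. They conjectured that it is defined by cubic relations, of which
(\ref{REL}) are those without repeated letter. For words without repetition their
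conjecture amounts to $d_n=p_n$. The name of $P$ is due to Popov, who stated in
\cite{P1} that its dimensions are the numbers of alternating permutations, that
is, the Euler numbers. Theorem~\ref{TH1} shows that this fails in every degree
$n\ge6$. Popov has also proposed a proof of the Krob-Thibon conjecture \cite{P2},
of which we make no use.

The relations (\ref{REL}) occur again in the theory of noncommutative Schur
functions. They are the multilinear ones among the relations which make the
noncommutative elementary symmetric functions commute \cite[Theorem 2.1]{BF}.
Thus $p_n$ is also the dimension of the space of functions on $S_n$ to which
Blasiak and Fomin attach symmetric functions.

Our results are partial. We prove $d_n=p_n$ only for $n\le7$, and we do not find
the exact rate of growth. The relation $\rho(a,b,c)=0$ rewrites $u_cu_au_b$ in
terms of lexicographically smaller words. So $p_n$ is at most the number of
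permutations without a factor $cab$, $a<b<c$, which is $O(0.784^n\,n!)$
\cite{EN}. Together with (c), this places the limit points of $(d_n/n!)^{1/n}$
strictly above $2/\pi=0.636\ldots$ and at most at $0.784$.

The method is to enclose $d_n$ between two sequences computed from Lie algebras.
Section~\ref{UP} bounds $p_n$ from above by means of a family of cyclic
$P$-modules. Section~\ref{CY} bounds $d_n$ from below by letting $q$ tend to $1$,
where the $u_a$ become insertion operators on words. In Section~\ref{SM} the two
bounds are shown to meet in low degree. Section~\ref{PR} contains an inequality
valid in all degrees, which accounts for the Euler numbers, and the proof of
Theorem~\ref{TH1}.

\section{$P$ and $\g$}\label{UP}

It is convenient to take the real line as alphabet. Let $\g$ be the Lie algebra
with generators $u_a$ and relations (\ref{REL}), so that $P$ is the enveloping
algebra of $\g$. If $S$ is a finite set of letters, a subscript $S$ denotes the
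homogeneous component in which each letter of $S$ occurs once and no other letter
occurs. Put $l_n=\dim\g_S$ for $|S|=n$. The Poincar\'e-Birkhoff-Witt theorem
gives
\begin{equation}\label{PBW}
\sum_{n\ge0}p_n\,\frac{z^n}{n!}=\exp\sum_{n\ge1}l_n\,\frac{z^n}{n!}\,.
\end{equation}

Choose two real numbers $r\le s$ and remove them from the alphabet. A letter is
called {\it low}, {\it middle} or {\it high} according as it is less than $r$,
between $r$ and $s$, or greater than $s$. Let $I(r,s)$ be the left ideal
generated by the elements
\begin{equation}\label{GEN}
\begin{array}{ll}
u_b\quad (b\ \hbox{middle}), & u_bu_a\quad (a<b,\ \hbox{both low}),\\[2pt]
[u_a,u_b]\quad (a\ \hbox{low},\ b\ \hbox{high}),\qquad &
u_au_b\quad (a<b,\ \hbox{both high}).
\end{array}
\end{equation}
If $S$ consists of $i$ low, $j$ middle and $k$ high letters, we put
$$
\mu(i,j,k)=\dim\,\bigl(P/I(r,s)\bigr)_S\,.
$$
Clearly $\mu(0,0,0)=1$, and $\mu(0,j,0)=0$ for $j>0$. The automorphism
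$u_a\mapsto u_{-a}$ shows that $\mu(i,j,k)=\mu(k,j,i)$.

\begin{lemma}\label{MU}
One has $\mu(i,0,k)=l_{i+k+1}$, and for $i\ge1$,
\begin{equation}\label{RMU}
\mu(i,j,0)\ \le\ \sum_{h=1}^{i}\mu(h-1,\,i-h,\,j)\,.
\end{equation}
\end{lemma}

\Proof For the first assertion take $r=s$. In the free Lie algebra, the elements
of degree one in $u_r$ form a free module, with generator $u_r$, over the free
associative algebra on the other letters acting by brackets. The relations
(\ref{REL}) not involving $r$ replace this free algebra by $P$. Those involving
$r$ are, up to sign, the elements (\ref{GEN}) applied to $u_r$. Hence
$\g_{S\cup\{r\}}\simeq(P/I(r,r))_S$.

Now suppose that $S$ has no high letter. For a low letter $a\in S$, let $J_a$ be
the left ideal generated by $I(r,s)$ and by the $u_e$ with $e<a$. Every word on
$S$ which does not end with a low letter lies in $I(r,s)$. Therefore
$(P/I(r,s))_S$ has a filtration whose successive quotients are the spaces
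$$
\bigl((J_a+Pu_a)/J_a\bigr)_S\,,\qquad a\in S,\ a<r\,.
$$
We claim that $g\,u_a\in J_a$ for each generator $g$ of $I(a,r)$ with letters in
$S\setminus\{a\}$.

If $g=u_b$ with $a<b<r$, then $g\,u_a$ is a generator of $I(r,s)$. Otherwise $g$
involves two letters $e<e'$, each of them less than $a$ or greater than $r$. Both
$u_e$ and $u_{e'}$ then belong to $J_a$. Write down the relation (\ref{REL}) on
the letters $e,e',a$, and discard the words ending with $e$ or $e'$. What remains
is
$$
u_{e'}u_e\,u_a\quad(e<e'<a),\qquad
-[u_e,u_{e'}]\,u_a\quad(e<a<e'),\qquad
-u_eu_{e'}\,u_a\quad(a<e<e').
$$
In each case this is $\pm g\,u_a$, which proves the claim.

Thus the quotient attached to $a$ is an image of
$(P/I(a,r))_{S\setminus\{a\}}$. If $a$ is the $h$-th smallest letter of $S$, the
latter space has dimension $\mu(h-1,i-h,j)$. \cqfd

\section{Cycles and words}\label{CY}

Let $R\subset K(q)$ be the ring of rational functions regular at $q=1$. Its
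maximal ideal is generated by $\theta=q^{-1}-q$. The $R$-algebra generated by the
$t_{ij}$ is free on the ordered monomials, and reduces modulo $\theta$ to the
commutative ring $K[x_{ij}]$. Dividing commutators by $\theta$, one obtains on
this ring the standard Poisson bracket
\begin{equation}\label{PB}
\{x_{ij},x_{kl}\}=\frac{\sgn(k-i)+\sgn(l-j)}{2}\;x_{il}\,x_{kj}\,.
\end{equation}
This formula involves only the order of the indices, so we may allow them to be
real.

A {\it cycle} on the set $\{a_1,\ldots,a_m\}$ is a monomial
$$
(a_1a_2\cdots a_m)=x_{a_1a_2}\,x_{a_2a_3}\cdots x_{a_ma_1}\,.
$$
By (\ref{PB}), the bracket of two cycles on disjoint sets is a combination of
cycles on the union of these sets. The $x_{aa}$ satisfy (\ref{REL}), so that
$u_a\mapsto x_{aa}$ defines a homomorphism of Lie algebras. We denote by $C_S$
the image of $\g_S$. It consists of combinations of cycles on $S$. Put
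$c_n=\dim C_S$ for $|S|=n$, and define the integers $b_n$ by
\begin{equation}\label{BN}
c(z)=\sum_{n\ge1}c_n\,\frac{z^n}{n!}\,,\qquad
\sum_{n\ge0}b_n\,\frac{z^n}{n!}=e^{c(z)}\,.
\end{equation}

\begin{lemma}\label{SAND}
One has $b_n\le d_n\le p_n$.
\end{lemma}

\Proof Only the first inequality remains to be proved. For each nonempty
$S\subset\{1,\ldots,n\}$, choose Lie monomials in the $x_{aa}$ forming a basis of
$C_S$. Evaluate the same Lie monomials on the $t_{aa}$ and divide by
$\theta^{|S|-1}$. The resulting elements have coefficients in $R$, and they
reduce modulo $\theta$ to the chosen basis.

For each set partition of $\{1,\ldots,n\}$, form the products of one such element
per block, in a fixed order. There are $b_n$ products in all, and they lie in the
span of the $t_w$. Their reductions are linearly independent, because a
permutation factors uniquely into disjoint cycles. Hence the products are
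linearly independent over $K(q)$. \cqfd

To compute $c_n$ we open the cycles. Let $P$ act on $K[x_{ij}]$ by
$u_b\cdot f=\{x_{bb},f\}$. Fix two real numbers $s$ and $r$, called the left and
right {\it ends}. We identify a word $w=w_1\cdots w_m$, whose letters are
distinct and differ from the ends, with the monomial
$$
x_{sw_1}\,x_{w_1w_2}\cdots x_{w_mr}\,.
$$
The empty word $\emptyset$ is $x_{sr}$. For a new letter $b$, formula (\ref{PB})
becomes the following {\it insertion rule}. The element $u_b\cdot w$ is the sum
of the words obtained by placing $b$ between two neighbours in the sequence
$s,w_1,\ldots,w_m,r$, with coefficient
\begin{equation}\label{INS}
\left\{\begin{array}{rl}
+1&\hbox{if $b$ is less than both neighbours},\\
-1&\hbox{if $b$ is greater than both neighbours},\\
0&\hbox{otherwise}.
\end{array}\right.
\end{equation}
We write $N_S(s,r)=P_S\cdot\emptyset$, and we abbreviate
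$u_{a_1}\cdots u_{a_m}\cdot\emptyset$ to $\langle a_1\cdots a_m\rangle$.

\begin{example}\label{EX111}{\rm
Take $1<r<2<s<3$. Then $\langle21\rangle=-12$, $\langle23\rangle=-23$ and
$\langle31\rangle=\langle13\rangle=-13-31$. One more insertion gives
$$
\langle321\rangle=312+132+123\,,\qquad
\langle123\rangle=-123-213-231\,,\qquad
\langle231\rangle=312-231\,.
$$
These three vectors are linearly independent.
}\end{example}

For $r\le s$, and $S$ made of $i$ low, $j$ middle and $k$ high letters, put
$$
\nu(i,j,k)=\dim N_S(s,r)\,.
$$
Reversing the words shows that $N_S(r,s)$ has the same dimension. Reversing the
order of the alphabet only changes the signs in (\ref{INS}), whence
$\nu(i,j,k)=\nu(k,j,i)$. By (\ref{INS}) the elements (\ref{GEN}) annihilate
$\emptyset$, so that
\begin{equation}\label{NUMU}
\nu(i,j,k)\le\mu(i,j,k)\,.
\end{equation}

\begin{lemma}\label{NU}
One has $\nu(i,0,k)=c_{i+k+1}$, and for $i\ge1$,
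\begin{equation}\label{RNU}
\nu(i,j,0)\ \ge\ \sum_{h=1}^{i}\nu(h-1,\,i-h,\,j)\,.
\end{equation}
\end{lemma}

\Proof When $r=s$, the word $w$ is the cycle $(r\,w)$. We saw in the proof of
Lemma~\ref{MU} that $\g_{S\cup\{r\}}=P_S\cdot u_r$. Hence
$N_S(r,r)=C_{S\cup\{r\}}$.

Suppose next that $S$ has no high letter. A letter can then be inserted at the
beginning of a nonempty word only if it is less than the current first letter.
So, for a low letter $a$, every word occurring in
$$
F_a=\sum_{e\in S,\ e\le a}P_{S\setminus\{e\}}\,u_e\cdot\emptyset
$$
begins with a letter at most $a$. Let $\pi_a$ be the linear map which erases an
initial letter $a$ and kills the words not beginning with $a$. It vanishes on
$F_e$ for $e<a$. For $y\in P_{S\setminus\{a\}}$, it sends $y\,u_a\cdot\emptyset$
to $y\cdot\emptyset$ computed with the ends $a$ and $r$, since only the
insertions made to the right of $a$ survive.

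Consequently the step of the filtration $(F_a)$ at the $h$-th letter $a$ maps
onto $N_{S\setminus\{a\}}(a,r)$, whose dimension is $\nu(h-1,i-h,j)$. \cqfd

\section{Low degrees}\label{SM}

Call a triple {\it exact} if $\mu$ and $\nu$ take the same value on it. The
triples $(0,j,0)$ are exact. By (\ref{RMU}), (\ref{NUMU}) and (\ref{RNU}), if all
the triples $(h-1,i-h,j)$ are exact, then so is $(i,j,0)$, and both recursions
are equalities. If $(m,0,0)$ is exact, then $c_{m+1}=l_{m+1}$, and every
$(i,0,k)$ with $i+k=m$ is exact. Only the triples with three positive entries
escape this induction.

\begin{theorem}\label{TH2}
The triples $(1,1,1)$, $(1,2,1)$, $(2,1,1)$ are exact, with respective values
$3$, $6$, $7$. Consequently, every triple of sum at most $4$ is exact.
\end{theorem}

\Proof In each case we exhibit a spanning set of $(P/I(r,s))_S$ whose image in
$N_S(s,r)$ is linearly independent. In $P$ we write $[a_1\cdots a_m]$ for
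$u_{a_1}\cdots u_{a_m}$, so that
$$
\rho(a,b,c)=[bac]-[bca]-[acb]+[cab]\,.
$$
Congruences are modulo $I(r,s)$.

\medskip
{\it The triple $(1,1,1)$.} Here $1<r<2<s<3$. The words ending with $2$ vanish,
and $[213]\equiv[231]$. This leaves $[321]$, $[123]$, $[231]$, whose images are
independent by Example~\ref{EX111}.

\medskip
{\it The triple $(1,2,1)$.} Here $1<r<2<3<s<4$. The words ending with $2$ or $3$
vanish, and a final $14$ may be replaced by $41$. Ten words remain. The elements
$u_4\rho(1,2,3)$, $u_1\rho(2,3,4)$, $\rho(2,3,4)u_1$, $\rho(1,2,3)u_4$ give in
turn
$$
[4231]\equiv0\,,\qquad [1324]\equiv0\,,
$$
$$
[3241]\equiv[3421]+[2431]\,,\qquad [2341]\equiv[2134]+[3124]\,.
$$
The six other words have the images
\begin{align*}
\langle4321\rangle&=-4132-1432-\underline{1342}-1324-4123-1423-1243-1234\,,\\
\langle1234\rangle&=-1234-2134-2314-2341-1324-\underline{3124}-3214-3241\,,\\
\langle3421\rangle&=3412-4132-\underline{4123}-1423-1324\,,\\
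\langle2134\rangle&=3412-1324-2314-\underline{2341}-3241\,,\\
\langle2431\rangle&=2413+\underline{1423}+1324\,,\\
\langle3124\rangle&=2413+\underline{2314}+1324\,.
\end{align*}
No underlined word occurs in a later line, so these vectors are independent.

\medskip
{\it The triple $(2,1,1)$.} Here $1<2<r<3<s<4$. The words ending with $3$ or $21$
vanish, and a final $14$ or $24$ may be replaced by $41$ or $42$. Twelve words
remain. The elements $u_4\rho(1,2,3)$, $\rho(1,2,3)u_4$, $\rho(2,3,4)u_1$,
$u_3\rho(1,2,4)$, $\rho(1,3,4)u_2$ give in turn
$$
[4312]\equiv[4231]+[4132]\,,\qquad [2134]\equiv[2341]+[1342]-[3142]\,,
$$
$$
[3241]\equiv[2431]-[4231]\,,\qquad [3412]\equiv[3142]\,,\qquad
[1432]\equiv[4132]\,.
$$
Seven words are left. The vector $-\langle1234\rangle$ is the sum of the twelve
permutations in which $3$ precedes $4$. The vector $\langle4132\rangle$ is the
sum of the twelve in which $2$ precedes $3$. The five others are
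\begin{align*}
\langle1342\rangle&=1423+4123+4213+4231-1342-\underline{3142}-3412-3421\,,\\
\langle2341\rangle&=2413+4132-\underline{2341}-3241\,,\\
\langle3142\rangle&=4132+4123+4231+4213+1423+2413+1324+\underline{2314}\\
&\qquad-3412-3421\,,\\
\langle2431\rangle&=2413+4132+\underline{1423}+1432+1324+1342\,,\\
\langle4231\rangle&=4132+\underline{1432}+1342+1324\,.
\end{align*}
Among the seven vectors, $3124$ occurs only in $\langle1234\rangle$, and $2143$
only in $\langle4132\rangle$. The underlined words show as before that the last
five are independent. \cqfd

The recursion now yields the common values of $\mu$ and $\nu$ at $(i,m-i,0)$ for
$m\le5$:
$$
\begin{array}{c|ccccc}
 &i=1&2&3&4&5\\ \hline
m=1&1\\
2&1&1\\
3&1&2&2\\
4&2&4&{\bf 6}&5\\
5&5&11&16&20&17
\end{array}
$$
For instance,
\begin{align*}
\nu(3,1,0)&=\nu(0,2,1)+\nu(1,1,1)+\nu(2,0,1)=1+3+2\,,\\
\nu(3,2,0)&=\nu(0,2,2)+\nu(1,1,2)+\nu(2,0,2)=4+7+5\,,\\
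\nu(4,1,0)&=\nu(0,3,1)+\nu(1,2,1)+\nu(2,1,1)+\nu(3,0,1)=2+6+7+5\,.
\end{align*}
The first four rows agree with Entringer's triangle for the Euler numbers
\cite{En}, except that the entry in bold type is $5$ there. The sum of row $m$ is
$\nu(m+1,0,0)=c_{m+2}$, and we obtain the following.

\begin{corollary}\label{VAL}
For $n=1,\ldots,7$ one has $c_n=l_n=1,\,1,\,1,\,2,\,5,\,17,\,69$.
\end{corollary}

\section{Proof of Theorem 1.1}\label{PR}

The Euler numbers are the case of equality in the next estimate.

\begin{theorem}\label{TH3}
For all $m\ge0$ one has $c_{m+2}\ge b_m$. In other words, the series
$c''-e^{c}$ has nonnegative coefficients.
\end{theorem}

\Proof Let $S$ be a set of $m$ letters, and choose $\alpha$ below and $\omega$
above all of them. For $A\subset S$ put $M^+_A=N_A(\omega,\omega)$ and
$M^-_A=N_A(\alpha,\alpha)$. These spaces of words are copies of
$C_{A\cup\{\omega\}}$ and $C_{A\cup\{\alpha\}}$, and have dimension $c_{|A|+1}$.

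Consider the linear map which sends a cycle of the form $(\omega\,w\,\alpha)$ to
the word $w$, and kills the other cycles on $S\cup\{\alpha,\omega\}$. Let $D_S$
be the image of $C_{S\cup\{\alpha,\omega\}}$, and let $e_m$ be its dimension.
Then $e_0=1$ and $e_m\le c_{m+2}$. We shall prove that $e_m\ge b_m$.

Let $S=A\sqcup B$, and let $v$, $w$ be words on $A$, $B$. In the bracket
$\{(\alpha\,w),(\omega\,v)\}$, the factor $x_{\alpha\omega}$ can only come from
the variable in row $\alpha$ of the first cycle and the variable in column
$\omega$ of the second. By (\ref{PB}), the corresponding term is
$(\omega\,v\,w\,\alpha)$, with coefficient $1$. Hence $D_S$ contains the
concatenation product $M^+_A\,M^-_B$.

Suppose $m\ge1$, and let $a$ be the least letter of $S$. For $1\le k\le m$ put
$$
G_k=\sum_{a\in A,\ |A|\le k}M^+_A\,M^-_{S\setminus A}\ \subset\ D_S\,,
$$
and put $G_0=0$. In every word occurring in $G_k$, the letter $a$ has position at
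most $k$. So the projection on the words in which $a$ has position exactly $k$
kills $G_{k-1}$. For $|A|=k$, it retains from $M^+_A$ the words ending with $a$.
Since $a$ is the least letter of $A$, this part of $M_A^+$ is
$D_{A\setminus\{a\}}\,a$, by the definition of $D$. The image of $G_k$ is
therefore
$$
\bigoplus_{a\in A,\ |A|=k}D_{A\setminus\{a\}}\;a\;M^-_{S\setminus A}\,.
$$
The sum is direct because $A$ is the set of the first $k$ letters. It follows
that
$$
e_m\ \ge\ \sum_{k=1}^{m}\binom{m-1}{k-1}\,e_{k-1}\,c_{m-k+1}\,.
$$
Differentiating (\ref{BN}), we see that the $b_m$ satisfy the same recursion with
equality. Hence $e_m\ge b_m$ by induction. \cqfd

\medskip\noindent
{\it Proof of Theorem~\ref{TH1}:} By Corollary~\ref{VAL}, the series (\ref{PBW})
and (\ref{BN}) agree up to degree $7$. Expanding the exponential and applying
Lemma~\ref{SAND}, we obtain (a).

For (b), let $f(z)=-\log(1-\sin z)$. Then $f'=\sec z+\tan z$ and $f''=e^f$, so
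$$
f(z)=\sum_{n\ge1}E_{n-1}\,\frac{z^n}{n!}\,,\qquad
e^{f(z)}=\sum_{n\ge0}E_{n+1}\,\frac{z^n}{n!}\,.
$$
We have $c_1=E_0$. If $c_k\ge E_{k-1}$ for $k\le m$, then $b_m\ge E_{m+1}$, and
$c_{m+2}\ge E_{m+1}$ by Theorem~\ref{TH3}. Hence $c_k\ge E_{k-1}$ for all $k$.
Since $c_6=17>16=E_5$, we conclude that $d_n\ge b_n>E_{n+1}$ for $n\ge6$.

We come to (c). Let $\varrho$ be the radius of convergence of $c(z)$. It is
positive because $c_n\le(n-1)!$, and finite because $c_n\ge E_{n-1}$. As
$c_6-b_4=1$, Theorem~\ref{TH3} gives $c''(z)>e^{c(z)}$ for $0<z<\varrho$.
Multiply by $2c'$ and integrate, using $c(0)=0$ and $c'(0)=1$. This yields
$c'(z)^2>2e^{c(z)}-1$ on the same interval, whence
$$
\varrho<\int_0^{\varrho}\frac{c'(z)\,dz}{\sqrt{2e^{c(z)}-1}}
\le\int_0^\infty\frac{dy}{\sqrt{2e^y-1}}=\frac{\pi}{2}\,.
$$
Put $\beta_n=b_n/n!$. Since $b_n\ge c_n$, we have proved that
\begin{equation}\label{LS}
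\limsup\,\beta_n^{1/n}>\frac{2}{\pi}=\limsup\,(E_{n+1}/n!)^{1/n}\,.
\end{equation}

It remains to see that $\beta_n^{1/n}$ converges. By (\ref{BN}),
$$
n\,\beta_n=\sum_{k=1}^n\frac{c_k}{(k-1)!}\,\beta_{n-k}\,.
$$
Take $n=M+N-2$ with $M,N\ge2$, and keep only the term $k=M$. Since
$c_M\ge b_{M-2}$, we get
$$
\beta_{M+N-2}\ \ge\ \frac{\beta_{M-2}\,\beta_{N-2}}{(M+N)^2}\,.
$$
Put $g_N=\beta_{N-2}/(21N^2)$. If $1/2\le M/N\le2$, then $MN\ge2(M+N)^2/9$, and
so $g_{M+N}\ge g_Mg_N$. With a sufficiently small $g_1>0$, this holds for all
positive $M,N$ in that range.

A theorem of de Bruijn and Erd\H{o}s \cite{BE} states that if a real sequence
satisfies $a_{M+N}\le a_M+a_N$ whenever $1/2\le M/N\le2$, then $a_N/N$ has a
limit in $[-\infty,\infty)$. Apply it to $a_N=-\log g_N$. It follows that the
upper limit on the left of (\ref{LS}) is a limit. As $d_n\ge b_n$, this proves
(c). \cqfd

\end{document}
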